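# TOROID POLARIZATION IN MAXWELL AND SCHRÖDINGER EQUATIONS: INVARIANT DEFINITION AND BULK FORMULAS: EXAMPLES

Claude

*Autonomous unpublished manuscript*

The electric toroid polarization can be brought into the Maxwell equations by adding a total time derivative to the Lagrangian, but this leaves its value undetermined. We determine it. A body rotating together with a magnetic field can be in equilibrium although $\operatorname{curl}\mathbf E\ne0$. Its free energy defines an axial toroid moment which is the same in every multipolar representation and is measured by a torque. We derive an exact formula for this moment for interacting particles. It vanishes for non-relativistic electrons on fixed nuclei, which excludes the explanation of aromagnetism by a vortex of electric dipoles. It is produced by spin-orbit coupling and, without any spin, by quantum vibrations of ions. For the latter we find a closed formula and a bound whose constant is within 6% of optimal. For crystals we prove that the moment per unit volume has a limit independent of the surface, including the case of gapped interacting electrons. Two examples are solved exactly.

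## 1 Introduction

It is an old observation that a total time derivative in a Lagrangian cannot be measured. The electric toroid polarization $\mathbf T^e$ is a difficult case for just this reason. Dubovik, Saha and Martsenyuk [1], following [2], introduced it through the equivalent Lagrangian

$$L'=L-\frac{d}{dt}\int(\mathbf P+\operatorname{curl}\mathbf T^e)\cdot\mathbf A\,dV. \tag{1.1}$$

They assigned to a molecule the energy $-\mathbf G\cdot\operatorname{curl}\mathbf E$, where $\mathbf G=\frac12\sum\mathbf r_a\times\mathbf d_a$ describes a vortex of electric dipoles, and used it to explain aromagnetism [3]. But (1.1) is admissible for every $\mathbf T^e$, so it cannot tell which value a given body has.

The axial toroid moment has since become the order parameter of ferroaxial crystals [4]. It has been represented by the atomic operator $\mathbf l\times\mathbf s$ [5] and traced to the relativistic polarization carried by spin [6]. The thermodynamic electric quadrupole of a crystal is symmetric and contains no such moment [7]. The closest work is the recent bulk formula of Yamanaka, Sato and Hayami [8], who couple a static non-uniform field to the spin-induced polarization of independent electrons. As they point out, $\operatorname{curl}\mathbf E=0$ in their setting, so their moment does not contribute to the free energy.

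Here we use an equilibrium in which $\operatorname{curl}\mathbf E$ does not vanish. The mean vortex of polarization, on which [1, 6, 8] are based, turns out to be one of three terms in the coefficient of $\operatorname{curl}\mathbf E$. Only their sum is independent of the representation. The other terms may cancel the first exactly or exceed it by five orders of magnitude.

Several ingredients are known. The rotational magnetic moment of a molecule is related to its susceptibility by Larmor's theorem [11, 12], and the different roles of spin and orbit in gyromagnetic experiments go back to [13]. The spin-orbital susceptibility of band electrons is studied in [14], and the moments of phonons in [15]. Antisymmetric responses are allowed by ferroaxial symmetry [9], and an orthogonal Einstein–de Haas effect has been predicted for magnetically ordered crystals [10]. To our knowledge the invariant toroid moment, its vibrational part, and the theorems on its bulk limit are new.

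Section 2 defines the moment and deduces the field equations. Section 3 computes it from the Schrödinger equation. The magnetic toroid polarization, whose conjugate field $\operatorname{curl}\mathbf B$ may be static, is not considered.

We use Gaussian units with $\hbar=c=1$, and $\beta$ is the inverse temperature. For a $3\times3$ matrix $W$ we write $W^s$ for its symmetric part and $(\operatorname{ax}W)_k=\frac12\varepsilon_{kij}W_{ij}$.

## 2 The toroid moment in Hamiltonian and Lagrangian formalisms

### 2.1 A body in a rotating field

By a body we mean quantum particles confined to a rigid frame, for example electrons and a frame of nuclei. We assume that the unperturbed body is invariant under time reversal. It is in a Gibbs state or, for $\beta=\infty$, in a non-degenerate ground state.

Let the frame turn with angular velocity $\boldsymbol\Omega$ in the field $\mathbf A=\frac12\mathbf B(t)\times\mathbf r$. We refer all vectors to the axes of the frame, so that Faraday's law reads $\operatorname{curl}\mathbf E=-(\dot{\mathbf B}+\boldsymbol\Omega\times\mathbf B)$. To first order in the field and in the rates of change, the Hamiltonian in any multipolar representation has the form

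$$H=H_0-\boldsymbol\Omega\cdot\mathbf J-\mathbf B\cdot\mathbf m-B_iC_{ij}\Omega_j+\mathbf T\cdot(\dot{\mathbf B}+\boldsymbol\Omega\times\mathbf B). \tag{2.1}$$

Here $\mathbf J$ and $\mathbf m$ are the angular momentum and magnetic moment of the particles, and $C\boldsymbol\Omega$ is the magnetic moment carried directly by the moving frame. The last term is the toroid interaction $-\mathbf T\cdot\operatorname{curl}\mathbf E$ of [1].

We shall need the Kubo product

$$(X;Y)=\int_0^\beta\langle e^{sH_0}Xe^{-sH_0}Y\rangle\,ds-\beta\langle X\rangle\langle Y\rangle. \tag{2.2}$$

In a ground state it equals $\sum_{n\ne0}(X_{0n}Y_{n0}+Y_{0n}X_{n0})/(E_n-E_0)$. In both cases

$$(X;Y)=(Y;X),\qquad (i[H_0,X];Y)=-i\langle[X,Y]\rangle. \tag{2.3}$$

For the second identity, note that the integrand in (2.2) becomes a derivative in $s$. For vectors, $(\mathbf X;\mathbf Y)$ denotes the matrix $(X_i;Y_j)$.

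Now let the field rotate with the body, so that $\mathbf B$ and $\boldsymbol\Omega$ are constant in its axes. Then $H$ does not depend on time and has a free energy $F(\mathbf B,\boldsymbol\Omega)$, while $\operatorname{curl}\mathbf E=\mathbf B\times\boldsymbol\Omega$. Second-order perturbation theory gives

$$\Gamma_{ij}:=-\left.\frac{\partial^2F}{\partial B_i\,\partial\Omega_j}\right|_0=(m_i;J_j)+\langle C_{ij}\rangle+\varepsilon_{ijk}\langle T_k\rangle. \tag{2.4}$$

Terms of order $B^2$ or $\Omega^2$ omitted from (2.1) do not affect this derivative. The mixed part of $F$ is therefore

$$-\mathbf B\cdot\Gamma^s\boldsymbol\Omega-\mathbf G\cdot\operatorname{curl}\mathbf E,$$

where

$$\boxed{\;\mathbf G=\operatorname{ax}\Gamma=\langle\mathbf T\rangle+\operatorname{ax}\langle C\rangle+\operatorname{ax}(\mathbf m;\mathbf J).\;} \tag{2.5}$$

We call $\mathbf G$ the axial toroid moment of the body.

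### 2.2 Equivalent Hamiltonians

The change (1.1) is a Power–Zienau–Woolley transformation [16]. In our field it is generated by $\exp(-i\mathbf X\cdot\mathbf B)$, with

$$\mathbf X=\tfrac12\int\mathbf r\times\mathbf P\,dV+\int\mathbf T^e\,dV.$$

We allow $\mathbf X$ to be any triple of Hermitian time-even operators. To first order in $\mathbf B$ the new Hamiltonian is

$$H'=H+i[H_0-\boldsymbol\Omega\cdot\mathbf J,\mathbf X]\cdot\mathbf B+\mathbf X\cdot\dot{\mathbf B}.$$

It has the form (2.1) with

$$\mathbf T'=\mathbf T+\mathbf X,\qquad \mathbf m'=\mathbf m-i[H_0,\mathbf X],\qquad C'_{ij}=C_{ij}+i[J_j,X_i]-\varepsilon_{ijk}X_k. \tag{2.6}$$

By (2.3) and (2.4),

$$\Gamma'_{ij}-\Gamma_{ij}=i\langle[X_i,J_j]\rangle+i\langle[J_j,X_i]\rangle=0.$$

**Result 1.** *The mean value $\langle\mathbf T\rangle$ can be given any value by a change of representation. The moment (2.5) is the same in all representations.*

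A rigid neutral pair of charges shows why the additional terms matter. A dipole $\mathbf d$ fixed in the frame at $\mathbf r$ has the Lagrangian $\mathbf d\cdot(\mathbf E+\mathbf v\times\mathbf B)$, with $\mathbf v=\boldsymbol\Omega\times\mathbf r$. The first term gives $\mathbf T=\frac12\mathbf r\times\mathbf d$. The second, the Röntgen term, gives $C_{ij}=(\mathbf r\cdot\mathbf d)\delta_{ij}-r_id_j$. Hence $\operatorname{ax}C=-\mathbf T$, and a rigid vortex of dipoles has $\mathbf G=0$.

### 2.3 Torque and orientation

Let the frame now be held at rest in a field $\mathbf B(t)$. A virtual rotation through a small angle $\boldsymbol\theta$ replaces $\mathbf B$ by $\mathbf B-\boldsymbol\theta\times\mathbf B$, acts in the same way on $\operatorname{curl}\mathbf E$, and sets $\boldsymbol\Omega=\dot{\boldsymbol\theta}$. The torque on the frame is the generalized force

$$\boldsymbol\tau=-\Big\langle\frac{\partial H}{\partial\boldsymbol\theta}\Big\rangle+\frac{d}{dt}\Big\langle\frac{\partial H}{\partial\dot{\boldsymbol\theta}}\Big\rangle
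=\langle\mathbf m\rangle\times\mathbf B-\langle\mathbf T\rangle\times\dot{\mathbf B}-\frac{d}{dt}\langle\mathbf J+C^{\mathsf T}\mathbf B\rangle. \tag{2.7}$$

The first term is of second order in the field, because $\langle\mathbf m\rangle=0$ at $\mathbf B=0$. If the field varies slowly enough for the body to stay in equilibrium, then $\langle J_j\rangle=B_i(m_i;J_j)$. To first order in the field and its rate we obtain

$$\boldsymbol\tau=\Gamma^s\operatorname{curl}\mathbf E+\mathbf G\times\operatorname{curl}\mathbf E. \tag{2.8}$$

Conversely, a body rotating in zero field has the magnetic moment

$$-\partial F/\partial\mathbf B=\Gamma^s\boldsymbol\Omega+\boldsymbol\Omega\times\mathbf G. \tag{2.9}$$

The two parts of (2.8) act differently on a suspension. Put $\mathbf b=\operatorname{curl}\mathbf E$, and let $\nabla_j$ be the derivative along a rotation of the frame about its $j$-th axis. Since $\nabla_j\mathbf b=-\mathbf e_j\times\mathbf b$, we have

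$$(\mathbf G\times\mathbf b)_j=\nabla_j(\mathbf G\cdot\mathbf b),\qquad \nabla_j(\Gamma^s\mathbf b)_j=-\Gamma^s_{jk}\varepsilon_{kjl}b_l=0.$$

For isotropic friction the distribution of orientations obeys $\dot f=D_r\nabla_j(\nabla_jf-\beta\tau_jf)$. Linearizing about the uniform distribution $f_0$ gives

$$\delta\dot f=D_r\nabla_j\nabla_j\,(\delta f-\beta f_0\,\mathbf G\cdot\mathbf b).$$

Thus, in linear response, the suspension orients exactly as if each body had the energy $-\mathbf G\cdot\operatorname{curl}\mathbf E$. Since $\nabla_j\nabla_j\mathbf b=-2\mathbf b$, no other vector fixed in the body has this property.

### 2.4 Deduction of the field equations

Consider the effective Lagrangian of a slowly turning body. Its part linear in the field and in the rates is $\mathbf B\cdot\Gamma\boldsymbol\Omega$, because it must reduce to $-F$ in steady rotation. The only other possible term is a constant vector times $\dot{\mathbf B}$ in the axes of the frame, which is a total derivative.

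Take a medium of small bodies centred at points $\mathbf r_n$ and return to laboratory axes. Define

$$\mathbf T^e=\sum_n\mathbf G_n\,\delta(\mathbf r-\mathbf r_n),\qquad \mathbf M^\Omega=\sum_n\Gamma_n^s\boldsymbol\Omega_n\,\delta(\mathbf r-\mathbf r_n).$$

As $\dot{\mathbf G}_n=\boldsymbol\Omega_n\times\mathbf G_n$, the coupling is

$$\int\mathbf B\cdot(\mathbf M^\Omega+\dot{\mathbf T}^e)\,dV=\int(\mathbf B\cdot\mathbf M^\Omega+\mathbf E\cdot\operatorname{curl}\mathbf T^e)\,dV+\frac{d}{dt}\int\mathbf B\cdot\mathbf T^e\,dV.$$

Add the field Lagrangian and the coupling $\int\mathbf j\cdot\mathbf A\,dV$ to all remaining currents. Variation of $\mathbf A$ gives

$$\operatorname{curl}\mathbf B=\frac{\partial}{\partial t}(\mathbf E+4\pi\operatorname{curl}\mathbf T^e)+4\pi(\mathbf j+\operatorname{curl}\mathbf M^\Omega). \tag{2.10}$$

The displacement field contains the toroid term of [1], but $\mathbf T^e$ is now fixed by (2.5). It is accompanied by the magnetization $\mathbf M^\Omega$. No toroid moment fixed in the bodies can absorb the latter, since such a moment changes only the antisymmetric part of $\Gamma$.

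## 3 The toroid moment in Schrödinger equations

### 3.1 Formula for interacting particles

Let the particles have masses $M_a$, charges $e_a$, spins $\mathbf S_a$ and $g$-factors $g_a$, and put $\gamma_a=e_a/2M_a$. In the axes of the frame we take

$$H=\sum_a\Big[\frac{(\mathbf p_a-\mathbf a_a-e_a\mathbf A(\mathbf r_a))^2}{2M_a}-g_a\gamma_a\mathbf S_a\cdot\mathbf B-\boldsymbol\Omega\cdot(\mathbf L_a+\mathbf S_a)\Big]+U, \tag{3.1}$$

where $\mathbf L_a=\mathbf r_a\times(\mathbf p_a-\mathbf a_a)$. The potential $U$ contains the field of the frame and arbitrary velocity-independent interactions.

The spin-dependent potential $\mathbf a_a$ is attached to the frame and describes spin-orbit coupling. For an electron in a potential $V$ it is $\nabla V\times\mathbf S/2M$. As is usual in gyromagnetic theory [13], we retain this coupling in $H_0$ and omit the other relativistic corrections. For $\mathbf a_a=0$, (3.1) is the exact non-relativistic Hamiltonian in rotating axes.

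In this representation $\mathbf T=0$. The charges of the frame add $C_{ij}=\frac12\sum e(r^2\delta_{ij}-r_ir_j)$, which is symmetric.

Divide the angular momentum into parts $\mathbf J^\alpha$, namely the total orbital momentum and the total spin of each species. Then

$$\mathbf J=\sum_\alpha\mathbf J^\alpha,\qquad \mathbf m=\sum_\alpha\gamma_\alpha\mathbf J^\alpha,$$

where $\gamma_\alpha$ is the corresponding $\gamma_a$ or $g_a\gamma_a$. By (2.3), $\operatorname{ax}(\mathbf J^\alpha;\mathbf J^{\alpha'})$ is antisymmetric in $\alpha,\alpha'$. Hence (2.5) becomes

$$\mathbf G=\sum_{\alpha<\alpha'}(\gamma_\alpha-\gamma_{\alpha'})\operatorname{ax}(\mathbf J^\alpha;\mathbf J^{\alpha'}). \tag{3.2}$$

A shift of the origin by $\mathbf r_0$ changes an orbital part by $-\mathbf r_0\times i[H_0,\sum M_a\mathbf r_a]$, the sum running over its species. These coordinates commute with all the other parts, shifted or not. By (2.3) the shift drops out of (3.2).

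**Result 2.** *For the Hamiltonian (3.1), at any interaction and temperature, the toroid moment is (3.2). It is independent of the origin, even for a charged or polar body. It can be non-zero only if two angular momenta with different gyromagnetic ratios are correlated.*

If only the electrons move, we put $\mathbf m^{\rm orb}=\gamma\mathbf L$ and obtain

$$\mathbf G=(g-1)\operatorname{ax}(\mathbf S;\mathbf m^{\rm orb}). \tag{3.3}$$

### 3.2 Non-relativistic electrons and aromagnetism

Let the nuclei be fixed in the frame, $\mathbf a=0$, and $U$ independent of spin. The equilibrium state is invariant under spin rotations, so $(S_i;L_j)=0$ and $\mathbf G=0$.

The molecular states invoked in [1, 3] are degenerate, and the experiments use alternating fields. We therefore consider also an arbitrary stationary state invariant under time reversal, and an arbitrary $\mathbf B(t)$. In linear response,

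$$\langle J_j\rangle_t=\int_{-\infty}^t i\langle[J_j(t-t'),m_i]\rangle B_i(t')\,dt'.$$

The spin is conserved, commutes with $\mathbf L$ and has zero mean. The kernel thus reduces to $i\gamma\langle[L_j(t-t'),L_i]\rangle$. Time reversal, followed by stationarity, gives

$$\langle L_j(t)L_i\rangle=\langle L_iL_j(-t)\rangle=\langle L_i(t)L_j\rangle.$$

So the kernel is symmetric in $i,j$. By (2.7) the same is true of the tensor relating the torque to $\operatorname{curl}\mathbf E$.

**Result 3.** *For non-relativistic electrons on fixed nuclei, $\mathbf G=0$ for every geometry, interaction and temperature. In any stationary time-even state, the linear torque has no part of the form $\mathbf G\times\operatorname{curl}\mathbf E$ at any frequency.*

This applies to the aromatic rings, the lone-pair vortices and the molecular crystal discussed in [1]. Their moment $\frac12\sum\mathbf r_a\times\mathbf d_a$ is the value of $\langle\mathbf T\rangle$ in one representation, and the other terms of (2.5) cancel it. A torque proportional to $\dot{\mathbf B}$ remains, but it comes from $\Gamma^s$.

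### 3.3 Vibrating ions

Result 2 leaves open a mechanism that needs no spin. Take $N$ point ions with arbitrary stable harmonic forces. Let $z_a=\sqrt{M_a}\,\mathbf r_a$, let $q$ be the displacement of $z\in\mathbb R^{3N}$ from equilibrium, and let $D>0$ be the dynamical matrix. Write $(\Lambda_jz)_a=\mathbf e_j\times z_a$ and $\hat\gamma=\operatorname{diag}(\gamma_a)$.

Completing the square in (3.1) gives

$$H=\tfrac12|p-Kz|^2+\tfrac12q\cdot Dq-B_i\Omega_j\,(\hat\gamma\Lambda_iz)\cdot(\Lambda_jz)-\tfrac12|\Omega_j\Lambda_jz|^2, \tag{3.4}$$

where $K=(\hat\gamma B_j+\Omega_j)\Lambda_j$ is antisymmetric. The third term contributes a symmetric tensor to $\Gamma$, and the fourth contributes nothing.

The first two terms describe oscillators obeying $\ddot q+2K\dot q+Dq=0$. Their frequencies $\omega_s(K)$ satisfy

$$\prod_s\big(\nu^2+\omega_s(K)^2\big)=\det(\nu^2+D+2\nu K).$$

In particular, their product does not depend on $K$. Put $\nu_n=2\pi n/\beta$ and $R_n=(\nu_n^2+D)^{-1}$. The free energy is $\beta^{-1}\sum_s\ln 2\sinh(\beta\omega_s/2)$, and the product formula for $\sinh$ shows that it changes by

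$$\frac1\beta\sum_{n\ge1}\ln\det(1+2\nu_nR_nK)=-\frac2\beta\sum_{n\ge1}\nu_n^2\operatorname{Tr}(R_nKR_nK)+O(K^4).$$

Therefore

$$G_k=\frac2\beta\sum_{n\ge1}\nu_n^2\,\varepsilon_{kij}\operatorname{Tr}(R_n\hat\gamma\Lambda_iR_n\Lambda_j). \tag{3.5}$$

For a $3\times3$ matrix $W$, the matrix of cofactors is $(\operatorname{cof}W)_{ij}=\frac12\varepsilon_{ikl}\varepsilon_{jk'l'}W_{kk'}W_{ll'}$. It follows that $\operatorname{tr}(W^{\mathsf T}\Lambda_iW\Lambda_j)=-2(\operatorname{cof}W)_{ij}$. Apply this to the blocks $R_n^{ab}=(R_n^{ba})^{\mathsf T}$ joining ions $a$ and $b$. We find

$$\boxed{\;\mathbf G=-\frac8\beta\sum_{n\ge1}\nu_n^2\sum_{a<b}(\gamma_a-\gamma_b)\operatorname{ax}\operatorname{cof}R_n^{ab}.\;} \tag{3.6}$$

At zero temperature $\beta^{-1}\sum_{n\ge1}$ becomes $\int_0^\infty d\nu/2\pi$.

At high temperature $R_n^{ab}=-D^{ab}\nu_n^{-4}+O(\nu_n^{-6})$ for $a\ne b$. With $\zeta(6)=\pi^6/945$ this gives

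$$\mathbf G=-\frac{\beta^5}{7560}\sum_{a<b}(\gamma_a-\gamma_b)\operatorname{ax}\operatorname{cof}D^{ab}+O(\beta^7). \tag{3.7}$$

The effect thus disappears in the classical limit.

We now bound (3.6) in three steps, using the norm $\|W\|^2=\operatorname{tr}W^{\mathsf T}W$.

First, let $W$ have singular values $\sigma_1\ge\sigma_2\ge\sigma_3$. Those of $\operatorname{cof}W$ are $\sigma_1\sigma_2$, $\sigma_1\sigma_3$ and $\sigma_2\sigma_3$. For a unit vector $\mathbf n$, those of the matrix $\varepsilon_{kij}n_k$ are $1,1,0$. Von Neumann's trace inequality gives

$$|\operatorname{ax}\operatorname{cof}W|\le\tfrac12\sigma_1(\sigma_2+\sigma_3)\le\frac{\|W\|^2}{2\sqrt2}.$$

Second, choose a threshold $\gamma_*$. Let $\eta$ be the diagonal matrix equal to $1$ on ions with $\gamma_a>\gamma_*$ and to $-1$ on the others. Both $R_n$ and $\eta R_n\eta$ are positive, so

$$0\le\operatorname{Tr}(R_n\eta R_n\eta)=\operatorname{Tr}R_n^2-4\sum_{a<b,\ \eta_a\ne\eta_b}\|R_n^{ab}\|^2.$$

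Integrate over $\gamma_*$ between the least and the greatest $\gamma_a$, whose difference we call $\Delta\gamma$. This gives

$$\sum_{a<b}|\gamma_a-\gamma_b|\,\|R_n^{ab}\|^2\le\tfrac14\Delta\gamma\operatorname{Tr}R_n^2.$$

Third, with $y=\beta\omega/2$,

$$\frac1\beta\sum_{n\ge1}\frac{\nu_n^2}{(\nu_n^2+\omega^2)^2}=\frac1{8\omega}\Big(\coth y-\frac{y}{\sinh^2y}\Big)\le\frac1{8\omega}.$$

The last inequality is equivalent to $1-e^{-2y}\le2y$.

Combining the three steps we obtain

$$|\mathbf G|\le\frac{\Delta\gamma}{8\sqrt2}\sum_s\frac1{\omega_s}=\frac{\Delta\gamma}{4\sqrt2}\sum_aM_a\langle u_a^2\rangle_0, \tag{3.8}$$

where $\omega_s^2$ are the eigenvalues of $D$ and $\langle u_a^2\rangle_0$ is the mean square zero-point displacement of ion $a$.

**Result 4.** *A harmonic system of point ions has the toroid moment (3.6). It obeys (3.7) at high temperature and the bound (3.8) at all temperatures.*

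The scale of this moment is set by the zero-point amplitudes, and not by the distances between the ions.

### 3.4 Toroid polarization of crystals

We consider growing samples $\mathcal V$ of a periodic lattice model, such that the fraction of cells within any fixed distance of the surface tends to zero. All couplings have a fixed finite range and are uniformly bounded. In a surface layer of fixed thickness they may be changed arbitrarily, subject to time-reversal invariance and, for ions, to $D>0$.

For ions we use (3.5). For electrons we evaluate (3.3) in a tight-binding model with one-particle matrix $h$, the chemical potential included. The position $\mathbf r$ is diagonal, the spin $\mathbf s$ acts within sites, and $\mathbf v=i[h,\mathbf r]$. The orbital moment is

$$\mathbf m^{\rm orb}=\frac e2\,\mathbf r\times\mathbf v+\boldsymbol\mu,$$

where $\boldsymbol\mu$ is its on-site part.

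For independent electrons put $\mathcal R_n=(i\pi(2n+1)/\beta-h)^{-1}$. Then

$$(S_i;m_j^{\rm orb})=-\frac1\beta\sum_{n\in\mathbb Z}\operatorname{Tr}(s_i\mathcal R_nm_j^{\rm orb}\mathcal R_n).$$

The factor $\mathbf r$ grows with the sample and could make the surface as important as the bulk. However, $[\mathcal R_n,r_k]=-i\mathcal R_nv_k\mathcal R_n$, and so

$$\operatorname{Tr}(s_i\mathcal R_nr_kv_l\mathcal R_n)=-i\operatorname{Tr}(s_i\mathcal R_nv_k\mathcal R_nv_l\mathcal R_n)+i\operatorname{Tr}(s_ir_k[\mathcal R_n,r_l]).$$

The last trace is zero, because $r_l$ commutes with $s_ir_k$. The position operator has thus been removed exactly, in every finite sample.

For both ions and electrons, each term of the frequency sum is now a trace of resolvents and bounded matrices of finite range. At fixed $n$ the resolvent can be approximated by a polynomial in $D$ or $h$, uniformly in the sample. For a polynomial, the diagonal elements beyond a fixed distance from the surface equal those of the infinite crystal, and the others are bounded. The trace per unit volume therefore converges to its bulk value. The $n$-th term is $O(n^{-2})$ per unit volume, uniformly in the sample, so the limit passes through the sum.

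**Result 5.** *At every positive temperature, $\mathbf G/|\mathcal V|$ converges to $\mathbf T^e=\operatorname{ax}t$, independently of the shape and surface of the samples. For harmonic ions and independent electrons, respectively,*

$$t_{ij}=\frac4\beta\sum_{n\ge1}\nu_n^2\int\frac{d^3\kappa}{(2\pi)^3}\operatorname{tr}(R_n\hat\gamma\Lambda_iR_n\Lambda_j), \tag{3.9}$$

$$t_{ij}=\frac{g-1}\beta\sum_{n\in\mathbb Z}\int\frac{d^3\kappa}{(2\pi)^3}\operatorname{tr}\Big[s_i\mathcal R_n\Big(\frac{ie}2\varepsilon_{jkl}v_k\mathcal R_nv_l-\mu_j\Big)\mathcal R_n\Big]. \tag{3.10}$$

The integrals run over the Brillouin zone and contain the Bloch matrices. No gap is needed, so metals and acoustic phonons are included. Up to a constant factor, the tensor (3.10) is the spin-orbital susceptibility studied in [14].

The same conclusion holds for interacting insulators. Add to $h$ a bounded finite-range interaction which is periodic away from the surface and commutes with every site occupation number. Hubbard and exchange interactions are of this kind. The following is proved in the Appendix.

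**Result 6.** *Suppose that the samples have non-degenerate ground states with a gap bounded below, and that the infinite crystal has a unique periodic ground state. Then the zero-temperature moment (3.3) per unit volume converges, independently of the shape and surface, to the bulk expectation value (A.3).*

### 3.5 Examples

In both examples $Q$ is the rotation through an angle $\varphi$ about the $z$ axis.

Take first two ions of different species, with $D^{11}=D^{22}=\omega_0^2$ and $D^{12}=wQ$, where $0<w<\omega_0^2$. The frequencies $\omega_\pm=(\omega_0^2\pm w)^{1/2}$ are each threefold degenerate, and

$$R_n^{12}=\frac12\Big(\frac1{\nu_n^2+\omega_+^2}-\frac1{\nu_n^2+\omega_-^2}\Big)Q.$$

Since $\operatorname{cof}Q=Q$ and $\operatorname{ax}Q=-\mathbf e_z\sin\varphi$, formula (3.6) gives at zero temperature

$$G_z=(\gamma_1-\gamma_2)\sin\varphi\,\frac{(\omega_+-\omega_-)^2}{4\omega_+\omega_-(\omega_++\omega_-)}. \tag{3.11}$$

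A toroid moment therefore exists with neither spin nor relativity. For $\varphi=\pi/2$ and $\omega_-/\omega_+\to0$, the ratio of $|G_z|$ to the bound (3.8) tends to $2\sqrt2/3>0.94$. The constant in (3.8) cannot be lowered by as much as 6%.

Take next a $p$ shell with the twisted spin-orbit coupling

$$h=\lambda\,\mathbf l\cdot Q\mathbf s=\lambda\big[l_zs_z+(l_xs_x+l_ys_y)\cos\varphi-(\mathbf l\times\mathbf s)_z\sin\varphi\big],\qquad\lambda>0.$$

The last term is the ferroaxial molecular field used in [5, 9]. The operator $\mathbf s'=Q\mathbf s$ is again a spin. The levels are a doublet and a quartet of $\mathbf l+\mathbf s'$, separated by $3\lambda/2$. Let two electrons fill the doublet.

In each doublet state $\langle s_z'\rangle=\mp\frac16$. The squared matrix elements of $s'_z$ to the quartet then add up to $\frac14-\frac1{36}=\frac29$. The matrix elements of $l_z$ between the two levels are opposite to those of $s'_z$. Hence

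$$(S_i';L_j)=-2\cdot2\cdot\frac29\cdot\frac2{3\lambda}\,\delta_{ij}=-\frac{16}{27\lambda}\,\delta_{ij}.$$

With $\mathbf S=Q^{\mathsf T}\mathbf S'$, formula (3.3) gives

$$G_z=-\frac{16}{27}\,(g-1)\,\frac{e}{2M\lambda}\sin\varphi. \tag{3.12}$$

For $g=2$ and $\lambda=1$ eV this is about $2.3\,|e|\sin\varphi$ Å$^2$. The spin-induced polarization of [6, 8] contributes to $\langle\mathbf T\rangle$ only on the scale $|e|(\hbar/Mc)^2\approx1.5\times10^{-5}\,|e|$ Å$^2$. In this example the last term of (2.5) exceeds the first by a factor of order $Mc^2/\lambda$.

## 4 Conclusion

The toroid polarization in the field equations has a definite value, given by (2.5). It is the antisymmetric part of the tensor that relates magnetization to rotation. For a crystal with a three-, four- or sixfold axis $z$ it can be isolated in one measurement: by (2.9), rotation about $x$ produces the magnetization $M_y=-\Omega T_z^e$ in the axes of the crystal.

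The quantities $\sum\mathbf r\times\mathbf d$ and $\mathbf l\times\mathbf s$ remain valid indicators of ferroaxial symmetry, but they do not give the coupling to $\operatorname{curl}\mathbf E$. Result 3 excludes the proposed toroid mechanism of aromagnetism. We offer no other explanation of that experiment.

Our results concern time-even bodies, linear response and the dipole order. The bulk theorems are proved for lattice models of finite range. They do not cover long-range Coulomb forces or the relativistic terms omitted from (3.1), although (2.5) applies to finite bodies with both.

## 5 Appendix

We prove Result 6. Let $\mathbf S(x)$ be the spin of the cell $x$, and let $\mathbf m^{(x)}$ be the total orbital moment with $\mathbf r$ replaced by $\mathbf r-\mathbf x$. The interaction commutes with the site occupations $n_y$, so

$$\mathbf m^{\rm orb}-\mathbf m^{(x)}=\frac e2\,\mathbf x\times i\Big[H_0,\sum_y\mathbf y\,n_y\Big].$$

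As $\mathbf S(x)$ also commutes with every $n_y$, (2.3) gives

$$(S_i;m_j^{\rm orb})=\sum_x\big(S_i(x);m_j^{(x)}\big). \tag{A.1}$$

Here $\mathbf m^{(x)}$ is a sum of even finite-range terms. The term near $y$ has norm at most $c(1+|y-x|)$, where $c$ denotes constants independent of the sample.

Let $\Delta$ be the lower bound on the gap. Following the quasi-adiabatic method [17], choose a smooth odd function $w$ with $w(E)=1/E$ for $|E|\ge\Delta$, and write $w(E)=\int W(t)e^{-iEt}dt$. The function $w$ is square integrable and all its derivatives are integrable. Hence $\int|W(t)|(1+|t|)^k\,dt<\infty$ for every $k$. Insertion of the eigenstates of $H_0$ shows that

$$\big(S_i(x);m_j^{(x)}\big)=\langle\Theta^{\mathcal V}_{ij}(x)\rangle,\qquad \Theta^{\mathcal V}_{ij}(x)=\int W(t)\,[S_i(x,t),m_j^{(x)}]\,dt. \tag{A.2}$$

We use the Lieb–Robinson bound for lattice fermions with bounded finite-range interactions [18]. For an even operator $Y$ whose support has bounded size and lies at distance $d$ from $x$, it states, in operator norm, that

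$$\|[S_i(x,t),Y]\|\le c\,\|Y\|\min(1,e^{u|t|-d}),$$

with $u$ independent of the sample. Summing over the terms of $\mathbf m^{(x)}$ bounds the commutator in (A.2) by $c(1+|t|)^4$. The operators $\Theta^{\mathcal V}(x)$ are therefore uniformly bounded.

The same bound and Duhamel's formula show that, at fixed $t$, the operator $S_i(x,t)$ approaches that of the infinite crystal as the distance from $x$ to the surface grows. This convergence is uniform in the sample. By dominated convergence in $t$ and $y$, $\Theta^{\mathcal V}(x)$ then approaches in norm the operator $\Theta^\infty(x)$ defined by (A.2) in the infinite crystal. The latter is a translate of $\Theta^\infty(0)$ and a norm limit of local operators.

Now average the ground state of each sample over translations by its cells. Every weak limit point of these averages is periodic. It also satisfies the ground-state inequality $\langle Y^\dagger[H_0,Y]\rangle\ge0$ for every local $Y$, because the inequality holds in each sample and the surface has vanishing weight. By the uniqueness assumption, the averages converge to the periodic ground state $\langle\cdot\rangle_\infty$.

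In (A.1) the cells near the surface contribute $o(|\mathcal V|)$. In the other cells, $\Theta^{\mathcal V}(x)$ may be replaced with arbitrarily small error by translates of one local operator. If $v_0$ is the volume of a cell, we conclude that

$$\mathbf T^e=\lim\frac{\mathbf G}{|\mathcal V|}=\frac{g-1}{v_0}\operatorname{ax}\langle\Theta^\infty(0)\rangle_\infty. \tag{A.3}$$

## References

[1] V. M. Dubovik, B. Saha and M. A. Martsenyuk, *Multipolar representation of Maxwell and Schrödinger equations: Lagrangian and Hamiltonian formalisms: examples*, arXiv preprint (March 1996).

[2] V. M. Dubovik, L. A. Tosunyan and V. V. Tugushev, Zh. Eksp. Teor. Fiz. **90**, 590 (1986); V. M. Dubovik and V. V. Tugushev, Phys. Rep. **187**, 145 (1990).

[3] N. A. Tolstoi and A. A. Spartakov, JETP Lett. **52**, 161 (1990); M. A. Martsenyuk and N. M. Martsenyuk, JETP Lett. **53**, 243 (1991).

[4] T. Kimura, *Ferroaxial order: classification, symmetry, materials, and properties*, arXiv:2612.03384.

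[5] S. Hayami, R. Oiwa and H. Kusunose, J. Phys. Soc. Jpn. **91**, 113702 (2022).

[6] S. Hoshino, M.-T. Suzuki and H. Ikeda, Phys. Rev. Lett. **130**, 256801 (2023).

[7] A. Daido, A. Shitade and Y. Yanase, Phys. Rev. B **102**, 235149 (2020).

[8] T. Yamanaka, T. Sato and S. Hayami, *Thermodynamic electric toroidal dipole and intrinsic longitudinal spin transport*, arXiv:2609.02443.

[9] A. Kirikoshi and S. Hayami, J. Phys. Soc. Jpn. **92**, 123703 (2023).

[10] R. Xue, Z. Qiao, Y. Gao and Q. Niu, *Anisotropic gyromagnetic ratio and orthogonal Einstein–de Haas effect*, arXiv:2601.17474.

[11] G. C. Wick, Phys. Rev. **73**, 51 (1948); J. R. Eshbach and M. W. P. Strandberg, Phys. Rev. **85**, 24 (1952).

[12] M. Stengel and D. Vanderbilt, arXiv:1806.05587; A. Zabalo, C. E. Dreyer and M. Stengel, arXiv:2112.11946.

[13] C. Kittel, Phys. Rev. **76**, 743 (1949); J. H. Van Vleck, Phys. Rev. **78**, 266 (1950).

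[14] R. Nakai and K. Nomura, arXiv:1604.04991; S. Ozaki and M. Ogata, arXiv:2004.09712.

[15] L. Zhang and Q. Niu, Phys. Rev. Lett. **112**, 085503 (2014); D. M. Juraschek and N. A. Spaldin, arXiv:1812.05379.

[16] E. A. Power and S. Zienau, Phil. Trans. R. Soc. A **251**, 427 (1959); R. G. Woolley, Proc. R. Soc. A **321**, 557 (1971).

[17] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[18] B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).
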